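\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}

\title{On completing $k$ cyclic transversals to a latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a partial latin square of order $n$ made up of $k$ cyclically generated transversals. Gr\"uttm\"uller conjectured that $P$ completes to a diagonally cyclic latin square whenever $n$ is odd and $n\geq 3k-1$. We prove this, with the exact bound, for every sufficiently large prime $n$. We also find the completion threshold, up to an additive constant, for every $n$ whose least prime factor $q$ is sufficiently large. It is
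\[
\frac n3-\frac{2n}{3q(q\pm1)},\qquad\text{where } q\equiv\pm1 \pmod 3 .
\]
\end{abstract}

\section{Background information}

We regard a partial latin square of order $n$ as a set of (row, column, symbol) triples over $\Z_n$, no two of which agree in two places. It is a {\em latin square} if it has $n^2$ triples. A {\em cyclic transversal} is a set of the form
\[
\{(i,c+i,s+i)\mid i\in\Z_n\},
\]
and a latin square is {\em diagonally cyclic} if it is a union of cyclic transversals. Such squares exist only for odd $n$, so $n$ is odd throughout. Let $\kappa(n)$ be the largest $k\leq n$ such that every partial latin square made up of at most $k$ cyclic transversals completes to a diagonally cyclic latin square.

Alspach and Heinrich~\cite{AH} asked how large the order must be before any $k$ prescribed transversals can be completed to a latin square. Gr\"uttm\"uller~\cite{Gr} posed the cyclic version of this question. He settled it for $k=2$, showed that for $k\geq3$ no bound below $3k-1$ can suffice, and conjectured that $n\geq 3k-1$ does suffice. In our notation the conjecture says that $\kappa(n)\geq\lfloor (n+1)/3\rfloor$.

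Cavenagh, H\"am\"al\"ainen and Nelson~\cite{CHN} proved the case $k=3$ for prime orders, using Weil's theorem and a computer search. Kuhl, McGinn and Schroeder~\cite{KMS} extended this to all odd orders. The random Hall--Paige theorem of M\"uyesser and Pokrovskiy~\cite{MP} gives $\kappa(n)\geq n/(\log n)^{O(1)}$, which is the best general bound we know of in the literature.

In this paper we show (Theorem~\ref{prime}) that
\[
\kappa(p)=\left\lfloor\frac{p+1}{3}\right\rfloor
\]
for every sufficiently large prime $p$. Thus the theorem of~\cite{CHN} extends to every large $k$, with precisely the conjectured bound. For $m\equiv\eps_m\pmod 3$, where $\eps_m=\pm1$, put
\[
\tau_m=\frac13-\frac{2}{3m(m+\eps_m)} .
\]
We also show (Theorem~\ref{composite}) that
\[
\kappa(n)=\tau_q\,n+O(1)
\]
whenever the least prime factor $q$ of $n$ exceeds an absolute constant. Among these orders, therefore, the conjectured bound is correct to within a constant exactly when $n=O(q^2)$. We have not computed the constants involved. Small primes, and orders with a small prime factor, are not covered.

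Section~\ref{sec:equiv} restates the problem in terms of perfect matchings, and Section~\ref{sec:absorb} gives a criterion for such a matching to exist. We apply it to intervals in Section~\ref{sec:box} and to sets that are far from intervals in Section~\ref{sec:far}. Section~\ref{sec:prime} treats sets close to intervals. An identity there accounts for the exact value $3k-1$, with nothing to spare. Composite orders are dealt with in Section~\ref{sec:comp}.

Absorbing sets of prescribed sum, and combining the absorbers with a template of Montgomery~\cite{Mo}, are ideas used in~\cite{MP} for sets that are close to random. Our sets are arbitrary, and we build the absorbers differently. Linear programming duality is applied to a related completion problem in~\cite{GMS}. Sorting a dual function by means of the Cauchy--Davenport theorem appears in~\cite{BCDZ}, and the weight in Section~\ref{sec:comp} is Gomory's mixed integer function, which is studied there.

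\section{Combinatorial equivalences}\label{sec:equiv}

Let $A_1,A_2,A_3$ be finite subsets of an abelian group. We treat them as three disjoint {\em classes} of {\em vertices}, with union $V$. An {\em edge} is a triple with one vertex in each class and with sum zero. Two vertices lie in at most one edge. A set of vertices is {\em matchable} if it is a union of disjoint edges. The {\em charge} of $S\subseteq V$ is
\[
\ch(S)=\Big(\sum_{v\in S}v,\ |S\cap A_1|-|S\cap A_3|,\ |S\cap A_2|-|S\cap A_3|\Big),
\]
and $S$ is {\em null} if its charge is zero. Matchable sets are null.

Associate the triple $(s-c,c,-s)$ with the cyclic transversal through $(0,c,s)$. Then $k$ cyclic transversals form a partial latin square if and only if their triples are disjoint edges on three copies of $\Z_n$. Let $D_i$ be the set that these edges cover in the $i$th copy, and put $A_i=\Z_n\setminus D_i$ and $N=n-k$. The elements of $\Z_n$ sum to zero, so $V$ is null. A diagonally cyclic completion exists if and only if $V$ is matchable. Each vertex of $V$ lies in at least $n-2k$ edges, so while $k<n/2$ another cyclic transversal can be added. To prove $\kappa(n)\geq k$ for such $k$, it is therefore enough to consider exactly $k$ transversals.

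The following example gives Gr\"uttm\"uller's bound for prime orders.

\begin{example}\label{sharp}
Let $p\geq5$ be prime and $k=\lfloor(p+1)/3\rfloor+1$. Then $3k>p$ and $k$ is odd, say $k=2a+1$. The edges
\[
(i,\,i-a,\,a-2i)\quad(0\leq i\leq a),\qquad(-i,\,a+1-i,\,2i-a-1)\quad(1\leq i\leq a)
\]
cover $\{-a,\dots,a\}$ in each class. The remaining vertices are the numbers $p/2+x$ with $x=\pm\frac12,\dots,\pm\frac{N-1}2$. On an edge, the three values of $x$ add up to an odd multiple of $p/2$, so their absolute values add up to at least $p/2$. The mean of $|x|$ is $N/4$, and $3N/4<p/2$. Hence there is no completion.
\end{example}

Let $S$ and $S'$ be disjoint sets of vertices. A {\em trade} from $S$ to $S'$ is a set $Q$, disjoint from both, such that $Q\cup S$ and $Q\cup S'$ are matchable. An {\em absorber} for $S$ is a trade from $S$ to $\emptyset$.

\begin{lemma}\label{trades}
\begin{enumerate}
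\item[(a)] Let $Q_i$ be a trade from $S_i$ to $S_i'$ for each $i$. Suppose that the $S_i$ are disjoint with union $S$, that the $S'_i$ are disjoint with union $S'$, and that the $Q_i$ are disjoint from each other and from $S\cup S'$. Then $(S\cap S')\cup\bigcup Q_i$ is a trade from $S\setminus S'$ to $S'\setminus S$.
\item[(b)] Let $\{x_i,x_i+d\}$, for $0\leq i\leq t$, be pairs of vertices, each within one class, with consecutive pairs in different classes. Suppose that $c_i=-x_i-x_{i+1}-d$ is a vertex of the remaining class for $0\leq i<t$, and that all these vertices are distinct. Then the $c_i$ and the pairs with $0<i<t$ form a trade from $\{x_0,x_t+d\}$ to $\{x_0+d,x_t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take unions of the given matchings. For (b), one matching has the edges $\{x_i,x_{i+1}+d,c_i\}$ and the other has the edges $\{x_i+d,x_{i+1},c_i\}$.
\end{proof}

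From now on we work with sequences of instances. The symbols $o$, $O$ and $\Omega$ refer to the sequence, conclusions hold far enough along it, and we pass to subsequences freely. In each construction only $o(N)$ vertices are ever used or forbidden. The others are called {\em unused}.

\section{How to absorb a null set}\label{sec:absorb}

We need two known results. The first is due to Montgomery~\cite{Mo} and the second to Molloy and Reed~\cite{MR}.

\begin{theorem}\label{template}
For all large $m$ there is a bipartite graph of maximum degree at most $100$, with parts $X$ and $Y\cup Z$, where $|X|=3m$ and $|Y|=|Z|=2m$, such that $X$ has a perfect matching to $Y\cup Z'$ for every $m$-subset $Z'$ of $Z$.
\end{theorem}

\begin{theorem}\label{nibble}
Suppose that a $3$-uniform hypergraph has maximum degree at most $\Delta$, and that no two of its edges share two vertices. Then its edges can be partitioned into $\Delta+O(\Delta^{2/3}\log^4\Delta)$ matchings.
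\end{theorem}

In this section and the next the group is $\Z\times\Z_h$, where $h\geq1$. The first coordinate of $x$ is its {\em height} $\hgt(x)$, and $B_L=\{x\mid |\hgt(x)|\leq L\}$. Taking $L=0$ gives a finite cyclic group. A {\em fractional perfect matching} is a non-negative weighting $w$ of the edges with total $1$ at each vertex.

\begin{theorem}\label{criterion}
Let $A_1,A_2,A_3\subseteq B_L$ have size $N\to\infty$, where $|B_L|=O(N)$, and let $V$ be null. Suppose that the following hold uniformly.
\begin{enumerate}
\item[(i)] For $i\neq j$, each $g\in B_L$ is the sum of $\Omega(N)$ pairs in $A_i\times A_j$.
\item[(ii)] Each null set of at most $\log^2N$ vertices has an absorber of size at most $\log^5N$ that avoids any given $N^{0.99}$ vertices.
\item[(iii)] Each null set that omits at most $N^{0.99}$ vertices of $V$ has a fractional perfect matching with $\sum_e w(e)^2=O(1)$.
\end{enumerate}
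Then $V$ is matchable.
\end{theorem}

\begin{proof}
By (i), each vertex lies in $\Omega(N)$ edges. Select vertices independently with probability $N^{-1/20}$. By Chernoff's bound we may assume that $O(N^{0.95})$ are selected, and that each vertex lies in $\Omega(N^{0.9})$ edges whose other two vertices are selected. Cover the selected vertices greedily by disjoint edges. Their union is a null set $U$ of size $O(N^{0.95})$. We shall construct a set $Q$, disjoint from $U$, such that
\begin{equation}\label{omni}
Q\cup S\ \text{ is matchable for every null } S\subseteq U .
\end{equation}
All its pieces are made from unused vertices, and $|Q|\leq|U|(\log N)^{O(1)}$.

{\em Trades.} Let $T$ and $T'$ be disjoint sets of $O(\log N)$ vertices with the same charge. Put the vertices of $T$ into separate disjoint edges, and let $W$ consist of the other vertices of these edges. Then $\ch(W)=-\ch(T)$. The set $W$, together with absorbers for $W\cup T$ and $W\cup T'$, is a trade from $T$ to $T'$.

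{\em Tokens.} We use $O(\log N)$ types of {\em token}. For each class, one type is a pair with sum zero taken from the other two classes. The other types are triples, one vertex from each class, with sum $(2^j,0)$ where $2^j\leq L$, or with sum $(0,2^j)$ where $2^j\leq h$. By (i), unused tokens of each type are always available. (For a triple with sum $g$, first choose $x\in A_1$ with $g-x\in B_L$.) Let $\theta_j$ be the charge of the $j$th type. Using binary expansions, we can write
\[
\ch(\{u\})=\sum_j\alpha_j(u)\theta_j,\qquad\alpha_j(u)\in\{-1,0,1\},
\]
for each $u\in U$. Here the pair type for the class of $u$ has coefficient $-1$.

An integer vector $\rho$ with $\sum\rho_j\theta_j=0$ is a {\em relation}. We list the following relations: the sum of the three pair types; twice the type for $2^j$ minus the type for $2^{j+1}$, in each of the two families of triples; and the binary expansion of $h$ in the second family.

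Let $S\subseteq U$ be null and put $\beta=\sum_{u\in S}\alpha(u)$. We claim that $\beta$ is an integer combination $\sum\lambda_\rho\rho$ of the listed relations, with $|\lambda_\rho|\leq M$, where $M=2|U|$. The three pair types have equal coefficients in $\beta$, so the first relation removes them. After subtracting at most $|U|$ copies of the last relation, each family of triples has integer coefficients $\gamma_j$ with $|\gamma_j|\leq M$ and $\sum\gamma_j2^j=0$. The integers $2^{-j-1}\sum_{i\leq j}\gamma_i2^i$ are then the required coefficients of the doubling relations.

Write $\alpha^+$ and $\alpha^-$ for the positive and negative parts of a vector $\alpha$. For each $u\in U$, take a trade from $u$ and tokens counted by $\alpha^-(u)$ to tokens counted by $\alpha^+(u)$. For each listed $\rho$, take $2M$ trades from tokens counted by $\rho^+$ to tokens counted by $\rho^-$. Every trade has its own tokens. Given $S$, match the trade for $u$ with its first side if $u\in S$, and with its second side otherwise. Match $M+\lambda_\rho$ of the trades for $\rho$ with their first sides, and the rest with their second sides. This covers $S$ and all the trades. The vector counting the tokens covered is a constant plus $\sum\lambda_\rho\rho-\beta$, so it does not depend on $S$.

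{\em Leftover tokens.} Suppose that $t$ tokens of a given type have been introduced and that $a$ of them are left over. Apply Theorem~\ref{template} with $m=\max(t,|U|)$. Assign the $t$ tokens to distinct elements of $Z$, and assign new tokens of the same type to $Y$ and to $m-a$ other elements of $Z$. Discard the rest of $Z$. For each $x\in X$ take a set $W_x$ of the opposite charge, as above. For each edge from $x$ to a token $T$, take an absorber for $W_x\cup T$. These sets and the new tokens, together with any $a$ of the original tokens, form a matchable set. Do this for each type, and let $Q$ consist of everything chosen, apart from $U$. This proves~\eqref{omni}.

Taking $S=\emptyset$ shows that $Q$ is null, so $V\setminus(Q\cup U)$ has a weighting $w$ as in (iii). The edges of weight above $N^{-1/2}$ have total weight $O(N^{1/2})$. Discard them, and keep each other edge independently with probability $N^{1/2}w(e)$. With high probability the maximum degree is at most $N^{1/2}+N^{1/3}$, and the number of edges is $N^{1/2}|V\setminus(Q\cup U)|/3-O(N)$. By Theorem~\ref{nibble}, some matching covers all but $N^{6/7}$ vertices of $V\setminus(Q\cup U)$. Since $6/7<0.9$, those vertices can be covered greedily by edges that each have two vertices in $U$. What remains of $U$ is null, and~\eqref{omni} finishes the proof.
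\end{proof}

\section{Matchings between intervals}\label{sec:box}

Let $\mathcal H$ be the hexagon given by $x+y+z=0$ and $|x|,|y|,|z|\leq1$. The density
\begin{equation}\label{density}
\max(|x|,|y|,|z|)\,dx\,dy
\end{equation}
on $\mathcal H$ has uniform marginals, since for fixed $x\geq0$ its integral is $x^2+2\int_x^1t\,dt=1$. We also use the standard fact that integrable functions with $f_1(x)+f_2(y)+f_3(z)$ constant almost everywhere on $\mathcal H$ are affine, with a common slope. (Differentiate in the sense of distributions.)

\begin{theorem}\label{box}
Let $L\to\infty$, and let $A_1,A_2,A_3\subseteq B_{1.9L}$ each differ from $B_L$ in $o(Lh)$ elements. If $V$ is null, then $V$ is matchable.
\end{theorem}

\begin{proof}
Each vertex lies in $\Omega(Lh)$ edges whose other two vertices are in $B_L$. After covering the vertices outside $B_L$ greedily, we may assume that $A_i\subseteq B_L$. We check the conditions of Theorem~\ref{criterion}. Condition (i) is clear.

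{\em Condition (ii).} Let $d\neq0$ have $|\hgt(d)|\leq L/2$. Any two disjoint pairs of difference $d$, each within a class, can be joined as in Lemma~\ref{trades}(b) with $t=3$. To see this, call the mean height of a pair its level. Choose the two interior pairs with levels in $[-L/4,L/4]$, each of the opposite sign to the level of the adjacent end pair. Then every $c_i$ lies in $B_L$. Each interior pair has $\Omega(N)$ possible positions, and only $o(N)$ of them involve a missing or used vertex. So there is a trade of bounded size that replaces two vertices $u,u'$ by $u+d,u'-d$, provided that the new vertices are unused members of the same respective classes.

We use such replacements to reduce a null set $S$ to $\emptyset$. If $\hgt(u)>L/10$ for some $u\in S$, take $u'\in S$ of negative height. Replace them by $u-d$ and $u'+d$, with $L/40\leq\hgt(d)\leq L/20$. There are $\Omega(N)$ valid choices of $d$, and the sum of the squared heights falls by at least $L^2/400$. Heights below $-L/10$ are treated in the same way. After $O(|S|)$ steps we have $S\subseteq B_{L/10}$.

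If $|S|=3$, then $S$ is an edge. Otherwise take $a,b,c\in S$ from different classes, with sum $v$, and take two more vertices $x,x'\in S$. For a suitable $d\in B_{L/10}$, replace $a,x$ by $a+d,x-d$, and replace $b,x'$ by $b-v-d,x'+v+d$. This creates an edge, which we remove. Repeating, we reach $\emptyset$ in $O(|S|^2)$ steps. Lemma~\ref{trades}(a) now gives the absorber.

{\em Condition (iii).} Work inside the given null set. Let $w_0(e)$ be the largest absolute height on $e$, divided by $L^2h$. Let $M(u,v)$ be the total weight of the edges containing both $u$ and $v$. By~\eqref{density}, the degrees $\deg(v)=M(v,v)$ are uniformly $1+o(1)$. The off-diagonal part $K$ of $M$ has entries $O(1/N)$. Let $\Gamma$ be the three-dimensional space of functions that equal $c_i+\lambda\hgt$ on the $i$th class, where $c_1+c_2+c_3=0$. These functions sum to zero on every null set. Hence $M\Gamma=0$, and $1-\deg$ is orthogonal to $\Gamma$.

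Represent each class in $[-1,1]\times[0,1]$, with the first coordinate recording $\hgt/L$ and the second recording $\Z_h$. Then $K$ converges in Hilbert--Schmidt norm to an integral operator $K_\infty$. Its kernel between different classes is the density~\eqref{density}, and is independent of the second coordinates. The quadratic form of $I+K_\infty$ is the integral of $(f_1+f_2+f_3)^2$ against this density, with the three second coordinates independent and uniform. So $I+K_\infty$ is positive semidefinite and has a null space of dimension three. As $K_\infty$ is compact, the rest of the spectrum is bounded away from zero. Therefore the eigenvalues of $M$ on $\Gamma^\perp$ are $\Omega(1)$.

It follows that $Mf=1-\deg$ has a solution with $\|f\|_2=o(\sqrt N)$. Then $Kf$ is uniformly $o(1)$, and the equation shows that $f$ is too. So $w(e)=w_0(e)(1+\sum_{v\in e}f(v))$ is a fractional perfect matching. Its weights are $O(1/N)$, which gives $\sum w(e)^2=O(1)$.
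\end{proof}

\section{Sets that are far from intervals}\label{sec:far}

We return to $\Z_n$. Henceforth the least prime factor $q$ of $n$ tends to infinity, and $k=(1/3+o(1))n$. For $X,Y\subseteq\Z_n$, let $r(x)$ be the number of pairs in $X\times Y$ with sum $x$. The next theorem is Green and Ruzsa's extension~\cite{GR} of Pollard's theorem.

\begin{theorem}\label{pollard}
For $0<t\leq\min(|X|,|Y|)$ we have
\[
\sum_x\min(t,r(x))\geq t\min(n,\ |X|+|Y|-n/q-t).
\]
\end{theorem}

We also need Griesmer's inverse theorem~\cite{Gri}, in the case of a group with no proper subgroup of small index. For connected groups it is due to Tao~\cite{Tao}.

\begin{theorem}\label{inverse}
For each $\eps>0$ there is $\delta>0$ such that the following holds when $q>1/\delta$. Suppose that $|X|,|Y|\geq\eps n$, that $|X|+|Y|\leq(1-\eps)n$, and that at most $|X|+|Y|+\delta n$ elements $x$ have $r(x)\geq\delta n$. Then there are a homomorphism $\chi:\Z_n\to\mathbb R/\Z$ and arcs $I,J$ such that $X$ and $Y$ differ from $\chi^{-1}(I)$ and $\chi^{-1}(J)$, respectively, in at most $\eps n$ elements.
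\end{theorem}

Say that $X$ is {\em aligned} with a non-trivial homomorphism $\chi$ if it differs from the preimage of an arc in $o(n)$ elements. If the density of $X$ is bounded away from $0$ and $1$, then $\chi$ is determined up to sign. Indeed, the non-trivial Fourier coefficients of such a preimage are largest at $\pm\chi$, by a fixed margin.

\begin{lemma}\label{sums}
Let $\eps>0$ be fixed, and let $X,Y,Z\subseteq\Z_n$ each have size at least $\eps n$.
\begin{enumerate}
\item[(a)] If $|X|+|Y|+|Z|\geq(1+\eps)n$, then $X\times Y\times Z$ contains at least $\eps^2n^2/5$ triples with sum zero.
\item[(b)] If $|X|+|Y|+|Z|\geq(1-o(1))n$ and there are $o(n^2)$ such triples, then $X$, $Y$ and $Z$ are aligned with a common $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $t=\lfloor\eps n/2\rfloor$ in Theorem~\ref{pollard}. In (b), the sizes add up to $(1+o(1))n$ by (a), and $r(x)=o(n)$ for all but $o(n)$ elements of $-Z$. Theorem~\ref{inverse} aligns $X$ and $Y$, with arcs $I$ and $J$. If $\chi(x)$ is a fixed distance inside $I+J$, then $r(x)=\Omega(n)$. So all but $o(n)$ elements of $-Z$ lie in the preimage of the complementary arc, and that preimage has size $|Z|+o(n)$.
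\end{proof}

In the rest of this section we assume that
\begin{equation}\label{far}
\text{along no subsequence are $A_1,A_2,A_3$ aligned with a common $\chi$.}
\end{equation}
Condition (i) of Theorem~\ref{criterion} holds, with $L=0$ and $h=n$, because $n-2k=\Omega(n)$. We check the other two conditions.

\begin{lemma}\label{fractional}
Under~\eqref{far}, condition (iii) holds.
\end{lemma}

\begin{proof}
Work inside the given null set, whose classes we still call $A_i$ and whose class size we still call $N$. We claim that, for some fixed $\gamma>0$, a fractional perfect matching exists after the removal of any set $E_0$ of edges with maximum degree at most $\gamma n$.

Suppose that this fails along a subsequence with $\gamma\to0$. By Farkas' lemma there is a function on the vertices with negative total, but with non-negative sum on each edge outside $E_0$. Subtract its minimum on each class, rescale, and truncate at $1$. We obtain $f:V\to[0,1]$ that has a zero in each class, has sum at least $1$ on each edge outside $E_0$, and has total less than $N$.

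For $0<\alpha<2/3$, let $A_i(\alpha)$ consist of the $\lceil\alpha n\rceil$ vertices of $A_i$ on which $f$ is smallest. Along a subsequence, the maximum of $f$ on $A_i(\alpha)$ converges for every $\alpha$ to a non-decreasing function $\rho_i(\alpha)$. By Lemma~\ref{sums}(a),
\[
\rho_1(\alpha_1)+\rho_2(\alpha_2)+\rho_3(\alpha_3)\geq1
\]
when $\alpha_1+\alpha_2+\alpha_3>1$. The inequality therefore also holds at almost every point with $\alpha_1+\alpha_2+\alpha_3=1$. Average it using~\eqref{density}, with $(\alpha_1,\alpha_2,\alpha_3)=\frac13(1+x,1+y,1+z)$. The means of the $\rho_i$ add up to at most $1$, so equality holds almost everywhere. Hence $\rho_i(\alpha)=\lambda\alpha+c_i$, with $\lambda+c_1+c_2+c_3=1$.

The edges through a zero of $f$ show that $\rho_i(\alpha)+\rho_j(\alpha')\geq1$ when $i\neq j$ and $\alpha+\alpha'>1$. If $\lambda=0$, this gives $c_1+c_2+c_3\geq3/2$, which is false. So $\lambda>0$. For fixed $\eps>0$, all edges on $A_1(2/3-\eps)$, $A_2(1/6)$ and $A_3(1/6)$ now lie in $E_0$, and so there are $o(n^2)$ of them. Let $\eps\to0$ slowly. By Lemma~\ref{sums}(b), the sets $A_1$, $A_2(1/6)$ and $A_3(1/6)$ are aligned with a common $\chi$. The same holds with the classes permuted. Since each $A_i(1/6)$ determines $\chi$ up to sign, this contradicts~\eqref{far} and proves the claim.

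Now let $w$ be the fractional perfect matching that minimises $\sum w(e)^2$. Let $w'$ be one that avoids the edges with $w(e)>1/(\gamma n)$. By minimality and convexity, $\sum w(e)^2\leq\sum w(e)w'(e)\leq N/(\gamma n)$.
\end{proof}

\begin{lemma}\label{walks}
Fix $\delta>0$, and let $X,Y,Z\subseteq\Z_n$ satisfy $|Z|\leq n/2$, $|X|\geq|Z|-o(n)$ and $|Y|\geq|Z|+\delta n$. Join $x\in X$ to $y\in Y$ when $x+y\notin Z$. Then any $x,x'\in X$ are joined by a walk of bounded length, at least $2$, whose interior points can be chosen one at a time, each from $\Omega(n)$ candidates. The constants depend only on $\delta$.
\end{lemma}

\begin{proof}
Put $\eps=\delta/10$. Let $R_1$ be the neighbourhood of $x$, so that $|R_1|\geq\delta n$. Let $R_{i+1}$ be the set of points on the other side with at least $\eps^2n/6$ neighbours in $R_i$. If $|R_i|\geq\eps n$, Lemma~\ref{sums}(a) shows that $R_{i+1}$ omits at most $\max(\eps n,|Z|+\eps n-|R_i|)$ points of its side. So if $i$ is odd and $\delta n\leq|R_i|\leq|Z|+\eps n$, then
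\[
|R_{i+1}|\geq|R_i|-3\eps n,\qquad|R_{i+2}|\geq\min(|Z|+9\eps n,\ |R_i|+6\eps n).
\]
Hence $|R_i|>|Z|+\eps n$ for some bounded odd $i$, and then $x'$ has at least $\eps n$ neighbours in $R_i$. Walk from $x'$ through $R_i,R_{i-1},\dots,R_1$ to $x$.
\end{proof}

\begin{lemma}\label{absorbers}
Under~\eqref{far}, condition (ii) holds.
\end{lemma}

\begin{proof}
Let $F_i(\delta)=\{d\mid|D_i\cap(D_i-d)|\leq\delta n\}\cup\{0\}$. Suppose that, for some $\delta\to0$, every two of these three sets share at least $(1/3-\delta)n$ elements. Apply Lemma~\ref{sums} to $D_i$, $-D_i$ and $F_i(\delta)$. By part (a), the three sets $F_i(\delta)$ agree up to $o(n)$ elements. By part (b), the sets $D_i$ are then aligned with a common $\chi$, contrary to~\eqref{far}. So, after relabelling the classes, there is a fixed $\delta>0$ for which $F=F_2(\delta)\cap F_3(\delta)$ has size at most $(1/3-\delta)n$. Call two elements of $\Z_n$ {\em adjacent} if their difference is not in $F$. A {\em step} is an ordered pair of adjacent vertices of $A_1$.

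{\em Opposite steps cancel.} Let $x\to x+d$ and $x'+d\to x'$ be disjoint steps, with $d\notin F_2(\delta)$, say. Apply Lemma~\ref{walks}, with $\delta/2$ in place of $\delta$, to
\[
X=A_1\cap(A_1-d),\qquad Y=A_2\cap(A_2-d),\qquad Z=-d-D_3 .
\]
Here $|X|\geq n-2k$, $|Y|\geq n-2k+\delta n$ and $|Z|=k$. We can choose the walk so that the vertices it needs in Lemma~\ref{trades}(b) are unused and distinct. This gives a trade of bounded size from the tails of the two steps to their heads.

{\em Most triangles fit in $A_1$.} Say that three elements of $\Z_n$ {\em fit} if at least $\gamma n$ translates of them lie in $A_1$. Given $\eps>0$, we claim that for a small enough $\gamma>0$, any two elements $x,x'$ fit with all but $\eps n$ elements $y$. If $x,x',y$ do not fit, then $D_1-y$ differs from the complement of $(D_1-x)\cup(D_1-x')$ in at most $3\gamma n$ elements. So the difference $g$ of two such elements $y$ satisfies $|D_1\triangle(D_1+g)|\leq6\gamma n$. If there are $\eps n$ such $y$, then by Kneser's theorem every element of $\Z_n$ is a sum of $\lceil2/\eps\rceil$ such differences. For small $\gamma$ this is impossible, since the mean of $|D_1\triangle(D_1+g)|$ over all $g$ is $(4/9+o(1))n$.

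{\em Polygons can be filled.} Let $x_0,\dots,x_{t-1}$, with $t\geq4$, be a closed walk of adjacent elements. We show that it bounds a triangulated disc with $O(t)$ triangles, whose vertices are labelled by elements of $\Z_n$ so that the labels on each triangle are pairwise adjacent and fit.

If $t=4$, the set $W$ of common neighbours of $x_0$ and $x_2$ has $|W|\geq|F|+3\delta n$. Lemma~\ref{walks}, applied to $W$, $-W$ and $F$, gives a walk from $x_1$ to $x_3$ inside $W$. Join all its points to $x_0$ and to $x_2$. If $t\geq5$, choose $y$ from the at least $3\delta n$ common neighbours of $x_0$, $x_2$ and $x_3$. Split off the quadrilateral $x_0x_1x_2y$ and the triangle $x_2x_3y$, which leaves a shorter polygon. In both cases the last point of each triangle to be chosen has $\Omega(n)$ candidates, and each point is last in at most four triangles. For small $\eps$, all the triangles can therefore be made to fit.

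{\em Trades within $A_1$.} Let $T,T'\subseteq A_1$ be disjoint sets with the same sum and the same size, at least $2$. Pair their elements, and join each pair by a path of two steps from $T$ to $T'$ through an unused vertex. This is possible because $k+2|F|\leq(1-\delta)n$. The differences of these steps add up to zero, so they are the successive differences of a closed walk. Fill this walk with triangles, and translate the triangles to disjoint unused positions in $A_1$.

Orient the triangles so that each interior side of the disc is traversed once in each direction, and each boundary side is traversed against its step. All the steps now fall into disjoint opposite pairs, and we cancel each pair by a trade. The vertices of $T$ occur once, as tails, and those of $T'$ occur once, as heads. Every other vertex involved occurs once as a tail and once as a head. By Lemma~\ref{trades}(a) we have a trade from $T$ to $T'$ of size $O(|T|)$.

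Finally, let $S$ be null, and split it into triples $(a_i,b_i,c_i)\in A_1\times A_2\times A_3$. For each $i$, choose an unused edge $(a_i',b_i',c_i')$ such that $-b_i-c_i'$ and $-b_i'-c_i$ are two further unused vertices of $A_1$. The candidates for the three coordinates have densities at least $2/3$, $1/3$ and $1/3$, up to $o(1)$, so Lemma~\ref{sums}(a) provides such an edge. The set $T$ of all $a_i$ and $a_i'$ has the same size and sum as the set $T'$ of all $-b_i-c_i'$ and $-b_i'-c_i$. A trade from $T$ to $T'$, together with $T'$ and the chosen edges, is an absorber for $S$ of size $O(|S|)$.
\end{proof}

Combining Lemmas~\ref{fractional} and~\ref{absorbers} with Theorem~\ref{criterion} gives the following.

\begin{theorem}\label{stability}
Suppose that $q\to\infty$, that $k=(1/3+o(1))n$, and that $V$ is not matchable. Then, along a subsequence, $A_1$, $A_2$ and $A_3$ are aligned with a common $\chi$.
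\end{theorem}

\section{Completing sets of cyclic transversals}\label{sec:prime}

Suppose now that the sets $A_i$, and so also the sets $D_i$, are aligned with $\chi$. Translating the three classes by elements with sum zero preserves the edges. We may therefore assume that the arcs for $D_1$ and $D_2$, which have length $1/3+o(1)$, are centred at $0$. Let the arc for $D_3$ be centred at the real number $z$. All but $O(\eps n)$ of the prescribed edges lie at distance at least $\eps$ inside the three arcs. For each such edge, the three real values of $\chi$ add up to an integer within distance less than $1/2$ of $z$. This is always the same integer, and averaging shows that it is $z+O(\eps)$. So the third arc may also be centred at $0$.

Regard $\chi$ as a map onto $\Z_m$, where $m\geq q$ and $n=mh$. The group
\[
\widetilde G=\{(x,i)\in\Z_n\times\Z\mid\chi(x)\equiv i\ (\mathrm{mod}\ m)\}
\]
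is isomorphic to $\Z\times\Z_h$, with height $i$. Put $\omega=(0,m)\in\widetilde G$. Lift each vertex to the element of $\widetilde G$ with height in $[0,m-1]$. Up to $o(n)$ elements, $A_i$ then consists of the elements with height in $[m/6,5m/6]$. We look for edges with sum $\omega$ or $2\omega$.

As $V$ is null in $\Z_n$, its sum in $\widetilde G$ is $(j+2j')\omega$ for unique integers with $j+j'=N$. Both $j$ and $j'$ are $(1/3+o(1))n$. Let $X_i$ consist of $j$ lowest vertices of $A_i$, and let $Y_i$ consist of the other $j'$. Write $X=\bigcup X_i$ and $Y=\bigcup Y_i$. The {\em defect} is
\[
j\omega-\sum_{x\in X}x=\sum_{y\in Y}y-2j'\omega ,
\]
and we denote its height by $\sigma$. Note that $\sigma=o(mn)$. A vertex is {\em deep} if its height is below $m/50$ or above $49m/50$.

We allow two operations. The first removes a triple with sum $\omega$ from $X$, or a triple with sum $2\omega$ from $Y$, and lowers $j$ or $j'$ by one. This leaves the defect unchanged. The second {\em exchanges} $x\in X_i$ with $x+d\in Y_i$, which subtracts $d$ from the defect. Suppose that after $o(n)$ operations
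\begin{equation}\label{goal}
\begin{gathered}
\text{the defect is zero, no deep vertex remains,}\\
\hgt\leq0.52m\text{ on $X$, and }\hgt\geq0.48m\text{ on $Y$.}
\end{gathered}
\end{equation}
Translate the sets $X_i$ by three elements of height $-m/3+O(1)$ with sum $-\omega$. Translate the sets $Y_i$ by three elements of height $-2m/3+O(1)$ with sum $-2\omega$. Theorem~\ref{box}, with $L=\lfloor m/6\rfloor$, applies to both triples of sets. So~\eqref{goal} implies that $V$ is matchable.

\begin{lemma}\label{slack}
If $\sigma\geq m/100$ and there are $O(\sigma/m)$ deep vertices, then $V$ is matchable.
\end{lemma}

\begin{proof}
There are $o(n)$ deep vertices. For each deep $x\in X$, choose unused vertices $y,z$ in the other two classes, with $x+y+z=\omega$ and with heights $(m-\hgt(x))/2+o(m)$. If $y$ or $z$ lies in $Y$, then its height is $m/2+o(m)$, and we exchange it with an unused vertex of height $m/2+o(m)$. Then remove the triple. Treat the deep vertices of $Y$ symmetrically. The total change in $\sigma$ is $o(\sigma)$.

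The defect now has height at least $m/200$. Write it as a sum of $o(n)$ elements $d$ with heights in $[m/400,m/200]$. For each $d$ there are $\Omega(n)$ unused pairs $x\in X_1$, $x+d\in Y_1$. Exchange one of them. This gives~\eqref{goal}.
\end{proof}

We are ready to prove Gr\"uttm\"uller's conjecture for large primes.

\begin{theorem}\label{prime}
Let $p$ be a sufficiently large prime, and let $P$ be a partial latin square of the form
\[
P=\{(i,c_t+i,s_t+i)\mid 0\leq i<p,\ 1\leq t\leq k\},
\]
where $p\geq3k-1$. Then $P$ completes to a diagonally cyclic latin square. Moreover, $\kappa(p)=\lfloor(p+1)/3\rfloor$.
\end{theorem}

\begin{proof}
The upper bound on $\kappa(p)$ is Example~\ref{sharp}. Suppose that there is a sequence of counterexamples to the first statement, with $k=\lfloor(p+1)/3\rfloor$. By Theorem~\ref{stability} we are in the situation above, with $m=p$ and $h=1$. Vertices are now integers in $[0,p-1]$, and the defect is $\sigma$.

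Put $t_i=1+\max X_i$, which is $(1/2+o(1))p$. For $x\in X_i$, let $e(x)$ be the number of integers in $(x,t_i)$ that are not in $A_i$. For $y\in Y_i$, let $e(y)$ be the number of such integers in $[t_i,y)$. Let $E$ and $E'$ be the sums of $e$ over $X$ and $Y$, respectively. The $a$th largest element $x$ of $X_i$ equals $t_i-a-e(x)$, and the $a$th smallest element $y$ of $Y_i$ equals $t_i+a-1+e(y)$. Summing these gives
\begin{equation}\label{identity}
\sigma=jb+E=j'b'+E',
\end{equation}
where
\[
b=p-\sum t_i+\frac{3(j+1)}2,\qquad b'=\sum t_i-2p+\frac{3(j'-1)}2 .
\]
Now $2b$ and $2b'$ are integers, and
\[
b+b'=\frac{3N}2-p=\frac{p-3k}2\geq-\frac12 .
\]
Hence one of $b$ and $b'$ is non-negative, and so $\sigma\geq0$.

If $b\geq0$, then $E\leq\sigma$ and $-b'\leq\sigma/j+1/2$. The case $b'\geq0$ is symmetric. In either case~\eqref{identity} gives
\begin{equation}\label{excess}
E+E'\leq4\sigma+(1/6+o(1))p .
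\end{equation}
Each deep vertex has $e\geq p/6-p/50-o(p)>p/7$. If $\sigma\geq p/100$, there are therefore $O(\sigma/p)$ deep vertices, and Lemma~\ref{slack} applies.

So assume that $\sigma<p/100$. Then $E+E'<0.21p$ by~\eqref{excess}, and there is at most one deep vertex. Also, $A_i$ contains every integer within $p/20$ of $t_i$, since a missing one would contribute at least $p/3-p/20-o(p)$ to $E+E'$. Finally, $b,b'\geq-1/2$. Otherwise one of them would be at least $1/2$, and~\eqref{identity} would give $\sigma\geq(1/6-o(1))p$.

Suppose that there is a deep vertex $x$. Since $\min Y_i=t_i$, the reflection $v\mapsto p-v$ interchanges the roles of $X$ and $Y$. So we may assume that $x\in X_1$. It is the least element of $X_1$, so $x=t_1-j-e(x)$. Put
\[
w=p-x-(t_2-1)-(t_3-1)=b-\frac{j-1}2+e(x).
\]
Then $|w|<p/20$, and by~\eqref{identity},
\[
\sigma-w\geq jb+e(x)-w=(j-1)\left(b+\frac12\right)\geq0 .
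\]
The vertices $x$, $t_2-1+w\in A_2$ and $t_3-1\in X_3$ have sum $p$. If $w>0$, exchange $t_2-1+w$ with $t_2-1$, which lowers the defect by $w$. Then remove this triple.

Whether or not there was a deep vertex, none now remains, and the defect $\sigma_1$ satisfies $0\leq\sigma_1<p/100$. If $\sigma_1>0$, exchange $t_1-1\in X_1$ with $t_1-1+\sigma_1\in Y_1$. Now~\eqref{goal} holds, so $V$ is matchable. This contradiction proves the theorem.
\end{proof}

\section{Composite orders}\label{sec:comp}

Let $\chi$ map $\Z_n$ onto $\Z_m$, where $m\to\infty$ is coprime to $6$ and $n=mh$. Let $t_1,t_2,t_3$ be integers with sum $m+r$, where $u=2r-m$ is $o(m)$. Note that $u$ is odd. Represent residues modulo $m$ in $[r-m,r]$, and put
\[
\phi(x)=\max\left(\frac xr,\frac{-x}{m-r}\right).
\]
Then $\phi(x)+\phi(r-x)=1$, so $\phi$ has mean $1/2$. If three residues add up to $r$ modulo $m$, their representatives add up to at least $r$ or at most $r-m$. Hence their values of $\phi$ add up to at least $1$.

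Give a vertex $v$ of the $i$th class the weight $\phi(t_i-\chi(v))$. Every edge has weight at least $1$. Let $W$ be the total weight of $V$, minus $N$. Then
\begin{equation}\label{necessary}
W\geq0\quad\text{if $V$ is matchable.}
\end{equation}
Define the {\em level} of $v$ to be the residue $y_v=r-t_i+\chi(v)$. The levels on an edge add up to $u$ modulo $m$. With $D=D_1\cup D_2\cup D_3$, we have
\[
W=\frac n2-2k+\sum_{v\in D}\phi(y_v).
\]

To estimate $W$, put $\mu=r(m-r)/m=(m^2-u^2)/(4m)$ and
\[
g(y)=\mu\phi(y)=\frac{|y|}2-\frac{uy}{2m}.
\]
Let $s=(m-\eps_m)/3$, which is even, and let $d$ be the even integer nearest to $2u/3$. Let $\ell$ be the affine function that agrees with $g$ at $(d-s)/2$ and $(d+s)/2$, and put $\pi=\max(\ell-g,0)$. Then
\[
\ell(y)=\frac{s^2-d^2}{4s}+\left(\frac d{2s}-\frac u{2m}\right)y,\qquad\sum_y\pi(y)=\frac{s^2-d^2}8 .
\]
For a prescribed edge $e$, define
\[
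\eta(e)=\sum_{v\in e}\max(g(y_v),\ell(y_v))-2\ell(0)-\ell(u).
\]
Substituting $g=\max(g,\ell)-\pi$ gives
\begin{equation}\label{certificate}
\mu W=\Phi(k)+\sum_{v\in V}\pi(y_v)+\sum_e\eta(e),
\end{equation}
where
\[
8\Phi(k)=h(m^2-u^2-3s^2+3d^2)-k\left(4m-6s+\frac{6d^2-4ud}s\right).
\]

Each $\eta(e)$ is non-negative. This is clear if the levels on $e$ add up to $u$ as integers. If they do not, then one of them has $|y|\geq m/3-o(m)$ and $g(y)\geq m/6-o(m)$, whereas $\ell=m/12+o(m)$ throughout.

The function $\Phi$ has slope $-(1/4+o(1))m$. If $u=\pm1$, then $d=0$ and
\begin{equation}\label{unit}
\Phi(k)=\frac{m+\eps_m}4\,(\tau_mn-k).
\end{equation}
If $|u|\geq3$, then $|d-2u/3|\leq2/3$ gives
\[
\frac8h\,\Phi(n/3)=\frac{u^2-1}3-3\left(d-\frac{2u}3\right)^2+O\left(\frac{u^2}m\right)>0 .
\]
In both cases,
\begin{equation}\label{margin}
\Phi(k)\geq\frac m5\,(\tau_mn-k)\qquad\text{for }k\leq\tau_mn .
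\end{equation}

\begin{theorem}\label{composite}
There are constants $q_0$ and $C$ such that, if the least prime factor $q$ of $n$ is at least $q_0$, then
\[
\tau_qn-C\leq\kappa(n)\leq\tau_qn+5 .
\]
\end{theorem}

\begin{proof}
Suppose that the lower bound fails. Then there is a sequence of instances with no completion, in which $q\to\infty$ and $\tau_qn-k\to\infty$. By adding transversals we may assume that $k=(1/3+o(1))n$. Theorem~\ref{stability} puts us in the situation of Section~\ref{sec:prime}, with $m\geq q$ and hence $\tau_m\geq\tau_q$.

Let $t_i$ be the greatest height in $X_i$. Since $t_i=(1/2+o(1))m$, we have $u=o(m)$. Summing over all three classes, the definition of $\sigma$ gives
\[
\sum_i\sum_{x\in X_i}\frac{t_i-\hgt(x)}r+\sum_i\sum_{y\in Y_i}\frac{\hgt(y)-t_i}{m-r}=j+\frac\sigma r+j'+\frac\sigma{m-r}=N+\frac\sigma\mu .
\]
Each term on the left either equals the weight of its vertex or exceeds $1$. Hence $\sigma\geq\mu W$. A deep vertex has $|y_v|\leq m/50+o(m)$, and so $\pi(y_v)\geq m/15$. By~\eqref{certificate} and~\eqref{margin}, we have $\sigma\geq m$, and there are at most $15\sigma/m$ deep vertices. Lemma~\ref{slack} now gives a completion, which is a contradiction.

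For the upper bound, take $m=q$ and $r=(m+1)/2$, so that $u=1$ and $d=0$. Take $(t_1,t_2,t_3)=(r,r,r-1)$ and put $L=s/2$. Define
\[
(\alpha,\beta)=
\begin{cases}
\left(\dfrac{2h(m-2)}{3(m-1)},\ 0\right)&\text{if }\eps_m=-1,\\[3mm]
\left(h,\ \dfrac{h(m-1)}{3(m+1)}\right)&\text{if }\eps_m=1.
\end{cases}
\]
In both cases $(2L-1)h+\alpha+\beta=3L(\alpha-\beta)=\tau_mn$. Let $D_i$ consist of all vertices of the $i$th class with $|y_v|<L$, together with $\lfloor\alpha\rfloor$ vertices at level $L$, $\lfloor\beta\rfloor$ vertices at level $-L$, and one vertex at each of the six levels $\pm(L+1),\pm(L+2),\pm(L+3)$. The common size $k$ of these sets satisfies $\tau_mn+4<k\leq\tau_mn+6$, and the sum of all their levels differs from $k$ by at most $4L$.

Move the nine outer vertices on one side further out, keeping their levels distinct within each class, until the levels add up to exactly $k$. None need move by more than $L/2$. Then replace one outer vertex by a vertex at the same level, so that $D$ has sum zero in $\Z_n$.

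Lift $D$ to $\widetilde G$, using height $y_v$ in the first two classes and $y_v-1$ in the third. The lifted set is null, so it is matchable by Theorem~\ref{box} when $q$ is large. This gives $k$ cyclic transversals, and the levels on each of their edges add up to $1$ as integers. In~\eqref{certificate} the middle sum vanishes, and
\[
\sum_e\eta(e)=\frac12\sum_{v\in D}\max(|y_v|-L,0)\leq2L+18 .
\]
By~\eqref{unit} we have $\Phi(k)<-(m-1)$, so $W<0$. By~\eqref{necessary} there is no completion, and so $\kappa(n)\leq k-1\leq\tau_qn+5$.
\end{proof}

We do not know whether Theorem~\ref{prime} holds for every prime $p\geq7$, or whether $\kappa(n)=\tau_qn+O(1)$ for every $q\geq5$. For $q=5$ the formula would give $3n/10$.

\end{document}
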